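\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\rk}{rk}

\title{Counting the parameters of two-orthogonal tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tensor is two-orthogonal if it is a sum of rank-one tensors, any two of which are orthogonal in at least two factors. Ribot, Horobet, Seigal, and Turatti proved that such tensors in $(\R^n)^{\otimes d}$ form a set of dimension at least $n^{d-1}+d\binom n2$, and conjectured equality for $n=2$. We prove the conjecture. We also show that the dimension is asymptotic to $n^{d-2}\sum_{t\ge0}\max\{n-t(d-1),0\}$ as $d\to\infty$, uniformly in $n$. Hence their bound is asymptotically sharp exactly when $n\le(1+o(1))d$.
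\end{abstract}

\maketitle

\section{Introduction}

The terms of a singular value decomposition can be removed from a matrix in any order, and each is a critical rank-one approximation of what remains. Ribot, Horobet, Seigal, and Turatti \cite[Theorem 1.2]{RHST} identified the tensors that can be taken apart in the same way. They are the \emph{two-orthogonal} tensors: the sums $\sum_{i=1}^r\lambda_i\,x_i^{(1)}\otimes\cdots\otimes x_i^{(d)}$ in which, for all $i\ne j$, we have $x_i^{(k)}\perp x_j^{(k)}$ for at least two values of $k$. The condition goes back to the study of optimal truncations in \cite{VNVM}. In this paper we ask how many parameters such tensors have.

Let $n\ge2$ and $d\ge3$. We write $W$ for the Zariski closure of the two-orthogonal tensors in $(\R^n)^{\otimes d}$, and $W_r$ for the closure of those with at most $r$ summands. A construction from Latin hypercubes \cite[Theorem 1.4]{RHST} gives
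\begin{equation}\label{eq:old}
\dim W\ge n^{d-1}+d\binom n2 .
\end{equation}
Ribot \cite{Rib} later showed that the right-hand side is the exact dimension if only one orthonormal basis is allowed in each factor. Without that restriction the inequality can be strict: a computation in \cite[Example 3.3]{RHST} improves $34$ to $40$ for $4\times4\times4$ tensors. For $n=2$, equality would follow from a conjecture on bipartite graphs \cite[Conjecture 4.13]{RHST}. The conjecture is verified there for $d\le4$, and when all but one of the graphs are connected. Our first result proves it in general. An isolated vertex counts as a complete bipartite graph.

\begin{Theorem}\label{thm:binary}
Let $\sG_1,\dots,\sG_d$ be graphs on the same $r$ vertices, where $\sG_k$ is a disjoint union of $c_k$ complete bipartite graphs. If each pair of vertices is an edge in at least two of the graphs, then
\[
r+c_1+\dots+c_d\le2^{d-1}+d,
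\]
with equality only if $r=2^{d-1}$. Consequently, for $n=2$ the variety $W$ has dimension $2^{d-1}+d$, it has exactly one component of that dimension, and $\dim W_{2^{d-1}-1}<\dim W$.
\end{Theorem}

For general $n$, the size of $W$ is governed by the ratio $n/d$. With $u_+=\max\{u,0\}$, put
\[
\varphi(\alpha)=\sum_{t=0}^\infty\Big(1-\frac t\alpha\Big)_+,\qquad
M(n,d)=n^{d-1}\varphi\Big(\frac n{d-1}\Big)=n^{d-2}\sum_{t=0}^\infty\big(n-t(d-1)\big)_+ .
\]
Thus $\varphi(\alpha)=k-\binom k2/\alpha$ for $k-1<\alpha\le k$. Our second result is a new lower bound, together with an upper bound that matches it for tensors of high order.

\begin{Theorem}\label{thm:main}
There is a sequence $\varepsilon_d\to0$ such that, for all $n\ge2$ and $d\ge3$,
\[
M(n,d)\le\dim W\le(1+\varepsilon_d)\,M(n,d).
\]
\end{Theorem}

No relation between $n$ and $d$ is assumed. In particular, $\dim W$ is always within an absolute constant factor of $n^{d-1}+n^d/d$. Since $\varphi(\alpha)=1$ exactly when $\alpha\le1$, we also find where Latin hypercubes cease to be optimal.

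\begin{Corollary}
Let $d\to\infty$ and $n=n(d)\ge2$. The ratio of the two sides of \eqref{eq:old} tends to one if and only if $\limsup n/d\le1$.
\end{Corollary}

Section~\ref{sec:decomp} sets up the parameter count and proves the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:binary} proves Theorem~\ref{thm:binary}. Section~\ref{sec:upper}, which does not depend on Section~\ref{sec:binary}, proves the upper bound in Theorem~\ref{thm:main}.

\section{Families of two-orthogonal decompositions}\label{sec:decomp}

We write $[r]=\{1,\dots,r\}$ and $N=n^{d-1}$. We use standard facts on semialgebraic sets and their dimension \cite{BCR}, including that Zariski closure preserves dimension.

\begin{Definition}
A \emph{configuration} is a tuple $x=(x_i^{(k)})_{i\in[r],k\in[d]}$ of unit vectors in $\R^n$ such that
\[
K_{ij}=\{k\in[d]\mid x_i^{(k)}\perp x_j^{(k)}\}
\]
has at least two elements for all $i\ne j$. The sets $K_{ij}$ form its \emph{pattern}. We call the indices $i\in[r]$ \emph{summands} and the indices $k\in[d]$ \emph{factors}.
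\end{Definition}

A pattern is the same as a graphical description in \cite{RHST}. As observed there, for each $k$ the $r$ tensors $\bigotimes_{l\ne k}x_i^{(l)}$ are orthonormal, so $r\le N$ and there are finitely many patterns. The configurations with a given pattern form a semialgebraic set $Z$, and the corresponding tensors form a polynomial image of $\R^r\times Z$. Hence
\begin{equation}\label{eq:count}
\dim W\le\max\,(r+\dim Z),
\end{equation}
where the maximum is over all patterns. The same holds for $W_s$, using patterns with $r\le s$.

To find a large family, we fix a basis in all factors but the last. The resulting arrays of vectors are partial, higher-order versions of quantum Latin squares \cite{MV}. We choose their entries sequentially, as is done for orthogonal representations of graphs in \cite{LSS}.

\begin{Proposition}\label{prop:lower}
We have $\dim W\ge M(n,d)$.
\end{Proposition}

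\begin{proof}
Index an orthonormal basis of $\R^n$ by $\mathbb Z/n$. The \emph{level} of $\bi\in(\mathbb Z/n)^{d-1}$ is the sum of its entries, taken in $\{0,\dots,n-1\}$. Consider
\[
\sum_{\bi}e_{i_1}\otimes\cdots\otimes e_{i_{d-1}}\otimes v_{\bi},
\]
where $\bi$ ranges over the levels $t<n/(d-1)$. This tensor is two-orthogonal if $v_{\bi}\perp v_{\bi'}$ whenever $\bi$ and $\bi'$ are neighbors, meaning that they differ in exactly one entry. There are $n^{d-2}$ indices of level $t$. Each has $t(d-1)$ neighbors of lower level and none of the same level. Choosing the vectors level by level, we pick $v_{\bi}$ from a linear space of dimension at least $n-t(d-1)$. The tensor determines the vectors $v_{\bi}$, so these dimensions add up.
\end{proof}

\begin{Example}
In $(\R^{10})^{\otimes4}$ we obtain $\dim W\ge100(10+7+4+1)=2200$, whereas \eqref{eq:old} gives $1180$.
\end{Example}

\section{Binary tensors}\label{sec:binary}

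A line in $\R^2$ has only one perpendicular, so a binary configuration can be recorded by formal letters. This device is used for orthogonal product bases of qubits in \cite{LSW,CD}. Lebl, Shakeel, and Wallach \cite{LSW} bound the number of parameters of such a basis by cutting it in half. We also cut in half, but we average over all cuts.

\begin{Definition}
Give each of $d$ positions its own set of \emph{variables}. Each variable $v$ provides two \emph{letters} $v$ and $\bar v$, and a \emph{word} has one letter in each position. Two words \emph{clash} in a position if they have the two letters of one variable there. A \emph{code} of length $d$ is a finite set of words, any two of which clash in at least two positions.
\end{Definition}

Let $\sC$ be a code. We only consider variables used by some word of $\sC$. Let $w$ be a variable of position $l$. It is \emph{private} if exactly one word uses it, and \emph{global} if all words do. A position $k\ne l$ is \emph{constant} for $w$ if all words that use $w$ have the same letter in position $k$. We call $w$ \emph{loose} if it has no constant position. Let $\Phi_l(\sC)$ be the number of variables of position $l$, reduced by one if at least one of them is loose, and put
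\[
\Phi(\sC)=|\sC|+\Phi_1(\sC)+\dots+\Phi_d(\sC).
\]

\begin{Example}
The even-weight binary strings of length $d$ form a code with $2^{d-1}$ words and $d$ variables, all loose. For a second code, take the even-weight strings of length $d-1$ and append a private variable to each. Both codes have $\Phi=2^{d-1}$. In the second, words and variables number $2^{d-1}+d-1$ in total. So the strict inequality of Theorem~\ref{thm:binary} for $r<2^{d-1}$ cannot be improved.
\end{Example}

\begin{Proposition}\label{prop:code}
A code $\sC$ of length $d\ge3$ satisfies $\Phi(\sC)\le2^{d-1}$. If equality holds, then every loose variable is global.
\end{Proposition}

\begin{proof}
\emph{Length three.} One word gives $\Phi=4$ and no loose variable. Two words clash in, say, positions $1$ and $2$. Then $\Phi=2$ if they also clash in position $3$, and $\Phi=4$ otherwise. A loose variable is not private, so here it is global. Any three words need six clashes. A position supplies at most two, and does so only if the three words use one variable there, with both of its letters. Hence
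\begin{equation}\label{eq:three}
\text{a code of length three with at least three words has one variable per position,}
\end{equation}
and these variables are loose. In this case $\Phi=|\sC|\le4$.

\emph{An exceptional case.} Suppose that $d=4$ and, up to relabeling, $\sC$ contains words $wvau$ and $\bar w\bar vbu$, where $a$ and $b$ are distinct variables that are not private. By \eqref{eq:three}, every other word ends in $\bar u$. The other words use both $a$ and $b$, so there are exactly two of them, again by \eqref{eq:three}. They clash with each other in positions $1$ and $2$. Thus $|\sC|=4$ and each position has at most two variables. The word $wvau$ clashes in position $1$ or $2$ with the word that uses $b$ and ends in $\bar u$. So that position has a global variable, as does position $4$. No letter is common to all words, so global variables are loose. Hence $\Phi\le4+2+2$, and equality forces the positions with two variables to have no loose variable.

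\emph{Cutting a code.} Now let $d\ge4$, assume that $\sC$ is not exceptional, and argue by induction. We \emph{cut} $\sC$ at position $k$ into two halves as follows. A word with a private variable in position $k$ goes into both halves. For each other variable $v$ of that position, an independent fair coin sends the words with letter $v$ to one half and those with $\bar v$ to the other. Deleting position $k$ gives codes $\sC^0,\sC^1$ of length $d-1$. We claim that
\begin{equation}\label{eq:average}
\sum_{k=1}^d\E\big[\Phi(\sC^0)+\Phi(\sC^1)-\Phi(\sC)\big]\ge0 .
\end{equation}
By induction, this implies $\Phi(\sC)\le2^{d-1}$.

Consider a half $\sC'$ and the variables of a position $l\ne k$ that it uses. Suppose that $p$ of them have a constant position other than $k$ in $\sC$, and $q$ of them are loose in $\sC$. The former are not loose in $\sC'$. Therefore
\begin{equation}\label{eq:half}
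\Phi_l(\sC')\ge p+(q-1)_+ ,
\end{equation}
and the inequality is strict if $q\ge1$ and $\sC'$ has no loose variable of position $l$.

For a variable $w$ of position $l\ne k$, let $\sigma_k(w)$ be the probability that both halves use $w$. If $k$ is not constant for $w$, then $\sigma_k(w)\ge1/2$. Moreover $\sigma_k(w)=1$ if two words using $w$ clash in position $k$, or if one of them has a private variable there. If $w$ is not private, then two words using it clash in some position other than $l$. So if $w$ is not private and has $\mu$ nonconstant positions,
\begin{equation}\label{eq:split}
\sum_{k\text{ nonconstant}}\sigma_k(w)\ge\frac{\mu+1}2 .
\end{equation}

We substitute \eqref{eq:half} into the left side of \eqref{eq:average} and collect the contributions of the variables of each position $l$. The cut at $l$ itself removes $\Phi_l$ and adds one word for each private variable.
\begin{enumerate}
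\item A private variable has $d-1\ge2$ constant positions, so it contributes at least zero to every cut.
\item Any other variable with at least two constant positions contributes $-1+\sum_{k\ne l}\sigma_k(w)$, which is nonnegative.
\item A variable with exactly one constant position contributes $-1$ to two cuts. By \eqref{eq:split}, its total is at least $(d-1)/2-2$, which is nonnegative for $d\ge5$. For $d=4$, the total is negative only if $\sigma_k(w)<1$ at a nonconstant position $k$. The words using $w$ can then clash in only two positions, so there are exactly two such words. They have distinct variables in position $k$, neither private. This is the exceptional case.
\item Suppose that position $l$ has $u$ loose variables. If $u\le1$, they contribute zero. If $u\ge2$, they contribute $-(u-1)$ to the cut at $l$, and at least $\sum_w\sigma_k(w)-1$ to the cut at $k\ne l$. By \eqref{eq:split}, their total is at least
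\[
\frac{ud}2-(d-1)-(u-1)=\frac{(u-2)(d-2)}2\ge0 .
\]
\end{enumerate}
This proves \eqref{eq:average}.

\emph{Equality.} If $\Phi(\sC)=2^{d-1}$, then every half of every cut has $\Phi=2^{d-2}$ and satisfies \eqref{eq:half} with equality. Suppose that a loose variable $w$ of position $l$ is not used by a word $z$. Cut at a position $k\ne l$ where two words using $w$ clash. A half that contains $z$ also uses $w$, so it has at least two variables of position $l$. By equality in \eqref{eq:half}, one of them is loose in that half. By induction it is global there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Assign a variable of position $k$ to each component of $\sG_k$, and its two letters to the two sides. The vertices become the words of a code $\sC$, and
\[
r+c_1+\dots+c_d\le\Phi(\sC)+d\le2^{d-1}+d .
\]
If equality holds, then every position has a loose variable, which is global by Proposition~\ref{prop:code}. Hence all $c_k=1$ and $r=2^{d-1}$.

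For a configuration with $n=2$, let $\sG_k$ have the edges $\{i,j\}$ with $k\in K_{ij}$. Its components are complete bipartite, and one vector in a component determines the others up to sign. So $\dim Z\le\sum_kc_k$, and the dimension statements follow from \eqref{eq:old} and \eqref{eq:count}. In the equality case, the code consists of $2^{d-1}$ binary strings at pairwise distance at least two, so it is a parity class. The corresponding tensors lie in the $\mathrm{SO}(2)^d$-orbit of the span of the even-weight basis tensors. The closure of this set is irreducible and contained in $W$, and all other patterns give smaller dimension.
\end{proof}

\section{Tensors of high order}\label{sec:upper}

In Proposition~\ref{prop:lower}, a vector of level $t$ has $t$ earlier neighbors in each direction, and each neighbor costs it one parameter. We recover this picture in an arbitrary family. We attach to each vector a linear space and a set of earlier summands, called pivots. Each pivot costs almost one parameter (Lemma~\ref{lem:cost}). The spaces with fewer than $t$ pivots in a typical direction have total dimension at most about $tN$ (Proposition~\ref{prop:pack}).

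Fix $\eta\in(0,1/4)$ and let $d$ be large in terms of $\eta$. The symbols $O$ and $o$ refer to $d\to\infty$. They may depend on $\eta$, and are uniform in $n$ and all other data. Put
\[
L=\lceil50\log d\rceil,\qquad\delta=d^{-1/8},\qquad m=n+d .
\]
Take a pattern that maximizes $D=r+\dim Z$. Since $\varphi(\alpha)\ge\max\{1,\alpha/2\}$, Proposition~\ref{prop:lower} and \eqref{eq:count} give
\begin{equation}\label{eq:Dlarge}
D\ge M(n,d)\ge N\max\Big\{1,\frac n{2d}\Big\}\ge\frac{Nm}{3d}.
\end{equation}

\subsection{Pinning vectors}

Replace $Z$ by a semialgebraic analytic submanifold of the same dimension, and let $x\in Z$. For $S\subseteq[r]\times[d]$, consider the projection of $Z$ to the vectors indexed by $S$. Let $h(S)$ be the rank of its differential at $x$, and let $Z(S)$ be the germ at $x$ of its fiber. We say that the vectors in $S$ are \emph{pinned} on $Z(S)$. A set $U$ of summands is identified with $U\times[d]$. Define
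\[
A_{ik}(S)=\text{the span of the values of $x_i^{(k)}$ on $Z(S)$},\qquad a_{ik}(S)=\dim A_{ik}(S)-1 .
\]
We choose $x$ so that all $h(S)$ are locally constant, as are the ranks of all families $(x_j^{(k)})_{j\in B}$, $B\subseteq[r]$, viewed as functionals on the spaces $A_{ik}(S)$. This is possible because these are finitely many integer-valued semialgebraic functions of $x$. Each $Z(S)$ is then a germ of an analytic manifold, so $A_{ik}(S)$ does not change as the base point moves in $Z(S)$.

The function $h$ is submodular. The space $A_{ik}(S)$ contains $x_i^{(k)}$ and shrinks as $S$ grows. Pinning $(i,k)$ raises $h$ by at most $a_{ik}(S)$. If $k\in K_{ij}$, then $A_{ik}(S\cup\{j\})\perp x_j^{(k)}$.

We say that $i$ and $j$ are \emph{linked} in factor $k$ if $k\in K_{ij}$ and $A_{ik}(S)\not\perp A_{jk}(S)$. We write $B^{\perp_k}$ for the orthogonal complement of $\{x_j^{(k)}\mid j\in B\}$.

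\begin{Lemma}\label{lem:span}
Let $B\subseteq U\subseteq[r]$.
\begin{enumerate}
\item If $x_j^{(k)}$ is orthogonal to $A_{ik}(S)\cap B^{\perp_k}$, then so is $A_{jk}(S\cup U)$.
\item If $i$ and $j$ are linked in factor $k$, then $a_{ik}(S\cup\{j\})<a_{ik}(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The hypothesis of (1) says that $B$ and $B\cup\{j\}$ have the same rank on $A_{ik}(S)$. By the choice of $x$, this persists on $Z(S)$. On $Z(S\cup U)$ the space $A_{ik}(S)\cap B^{\perp_k}$ is constant, which proves (1). In (2), part (1) with $B=U=\emptyset$ shows that $x_j^{(k)}\not\perp A_{ik}(S)$.
\end{proof}

Give the summands the weights
\[
b_i=1+h([i])-h([i-1]),\qquad p_i=Lb_i/m,
\]
so that $\sum_ib_i=D$. We first spend a negligible number of parameters to weaken the dependence between summands. This is an analogue for dimension of the pinning technique in probability \cite{Mon}.

\begin{Lemma}\label{lem:pin}
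There is a set $S$ with $h(S)=o(D)$ such that:
\begin{enumerate}
\item each summand is linked to fewer than $d^3n^2$ others;
\item each set $\Lambda_i=\{k\mid a_{ik}(S)>0\}$ has at most $L$ elements;
\item $\sum_{j,k}p_j\big(a_{jk}(S)-a_{jk}(S\cup U)\big)\le L^4n|U|$ for all $U\subseteq[r]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Start with $S=\emptyset$. While some summand is linked to at least $d^3n^2$ others, pin it. Each step raises $h$ by at most $dn$. By Lemma~\ref{lem:span}(2), it lowers $\sum a_{ik}\le dnN$ by at least $d^3n^2$. So we reach (1) with $h\le N/d$.

We can now color the summands with $d^3n^2$ colors so that linked summands get different colors. The spaces $\bigotimes_kA_{ik}(S)$ of one color are pairwise orthogonal, so
\[
\sum_i\prod_k\dim A_{ik}(S)\le d^3n^3N .
\]
Call $(i,k)$ wide if $\dim A_{ik}(S)\ge w:=\max\{2,n/d^3\}$. We have $w^L\ge(n/d^3)^52^{L-5}\ge(nd)^5$, so at most $N/(nd)^2$ summands have more than $L$ wide vectors. Pin these summands, and also every vector that is not wide. This gives (2) and raises $h$ by at most $N/d+Nn/d^2$. By \eqref{eq:Dlarge}, so far $h=o(D)$.

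Finally, pass to a superset that minimizes $\sum_{j,k}p_ja_{jk}(S)+L^3h(S)$. This preserves (1) and (2). The first term was at most $nL\sum_jp_j\le L^2D$, so $h$ rises by at most $D/L$. Pinning $U$ would raise $h$ by at most $nL|U|$, so minimality gives (3).
\end{proof}

We fix this $S$ and drop it from the notation: $A_{ik}$ means $A_{ik}(S)$ and $A_{ik}(U)$ means $A_{ik}(S\cup U)$, and likewise for $a_{ik}$. Links refer to $S$. If $i$ and $j$ are linked in factor $k$, then $k\in\Lambda_i\cap\Lambda_j$.

\subsection{Pivots}

Let $\theta_{ij}^l\in[0,\pi/2]$ be the angle between the lines through $x_i^{(l)}$ and $x_j^{(l)}$. We say that $j$ is \emph{near} $i$ if $\sum_l\sin^2\theta_{ij}^l\le L$. If it is not, then
\begin{equation}\label{eq:far}
\prod_{l\notin T}\cos^2\theta_{ij}^l\le e^{3-L}\le\delta^2\qquad\text{whenever }|T|\le3 .
\end{equation}

We group nearby summands by Gaussian projections, as in locality-sensitive hashing \cite{DIIM}. A \emph{test} consists of a uniformly random factor $l$ and $L$ independent standard Gaussian vectors in $\R^n$. It \emph{marks} $j$ if $|\langle g,x_j^{(l)}\rangle|\le\delta/4$ for all of these vectors $g$. Whatever $l$ is, this has probability $\beta^L$, where $\beta\ge\delta/6$ is the Gaussian measure of $[-\delta/4,\delta/4]$. Put $q=\lceil\delta^{-1}\beta^{-L}\rceil$.

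Take $q-1$ independent tests, and further independent standard Gaussian vectors $g_1,\dots,g_L$. Let $Y_i$ be the random set of summands $j$ that have the same outcome as $i$ in these $q-1$ tests and satisfy
\begin{equation}\label{eq:guard}
\max_{b\in[L]}|\langle g_b,x_j^{(l)}\rangle|>1\qquad\text{for all }l\in[d].
\end{equation}

\begin{Lemma}\label{lem:near}
If $j$ is near $i$, then $\Pr(j\notin Y_i)\le\delta$.
\end{Lemma}

\begin{proof}
The boundary of a slab $|\langle g,\cdot\rangle|\le\delta/4$ meets a great circle in at most four points. By rotation invariance, the slab separates two unit vectors at angle $\theta\le\pi/2$ with probability at most $4\theta/(2\pi)\le\sin\theta$. So a test in factor $l$ separates $i$ and $j$ with probability at most $L\beta^{L-1}\sin\theta_{ij}^l$. By Cauchy--Schwarz, some test separates them with probability at most
\[
(q-1)L\beta^{L-1}\sqrt{L/d}\le6L^{3/2}\delta^2 .
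\]
Condition \eqref{eq:guard} fails with probability at most $d\,(0.7)^L$. Both bounds are $o(\delta)$.
\end{proof}

Fix a summand $i$, a factor $k\in\Lambda_i$, and a set $H_i\subseteq[r]\setminus\{i\}$. Let $\nu_{ik}$ be the number of elements of $H_i$ linked to $i$ in factor $k$, and let $J$ be the set of those that are near $i$. An element $j\in J$ has \emph{direction} $l$ if $K_{ij}=\{k,l\}$ and $l\notin\Lambda_i$. For such a $j$ we use the following terms.
\begin{itemize}
\item Its \emph{twins} are the $j'\in J$ with $\sin\theta_{jj'}^l\le\delta$. They form a set $\mathrm{tw}(j)$, which contains $j$.
\item It is \emph{crowded} if $\cos\theta_{jj'}^l>\delta$ for more than $d^8$ elements $j'\in J$. By Lemma~\ref{lem:pin}(1), this requires $n>d^2$.
\item It is \emph{faint} if $\prod_{l'\ne k,l}\cos^2\theta_{ij}^{l'}<\delta^2$.
\end{itemize}

We construct a set $\Pi_{ik}$ of \emph{pivots} and a subset $J^0\subseteq J$. Initially $J^0=J$, and the pivots are the crowded elements that are not faint. Suppose that some $j\in J^0$ has a direction, is not crowded, and violates
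\begin{equation}\label{eq:stable}
\Pr\Big(j\in Y_i\ \text{ and }\ x_j^{(k)}\perp A_{ik}\cap\big((J^0\cap Y_i)\setminus\mathrm{tw}(j)\big)^{\perp_k}\Big)\ge\eta .
\end{equation}
Then make the least such $j$ a pivot, remove $\mathrm{tw}(j)$ from $J^0$, and repeat. When this stops, put
\[
F_{ik}=A_{ik}\cap(J^0)^{\perp_k},\qquad f_{ik}=\dim F_{ik}-1 .
\]
Note that $F_{ik}\supseteq A_{ik}(H_i)$. The elements of $J^0$ that have a direction and are not crowded are called \emph{redundant} for $(i,k)$. They satisfy \eqref{eq:stable}.

\begin{Lemma}\label{lem:cost}
We have $a_{ik}(H_i)+(1-2\eta)|\Pi_{ik}|\le f_{ik}+2\delta\nu_{ik}$.
\end{Lemma}

\begin{proof}
The tensors $\bigotimes_{l\ne k}x_j^{(l)}$ are orthonormal. For fixed $j'$ and $l\ne k$, Bessel's inequality gives
\[
\sum_j\cos^2\theta_{jj'}^l\prod_{l'\ne k,l}\cos^2\theta_{ij}^{l'}\le1 .
\]
So at most $\delta^{-4}$ elements $j$ of direction $l$ are not faint and have $\cos\theta_{jj'}^l>\delta$. Counting pairs $(j,j')$, there are at most $|J|d\delta^{-4}/d^8\le\delta|J|$ initial pivots.

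Write $\rk B$ for the rank of $(x_j^{(k)})_{j\in B}$ on $A_{ik}$. By Lemma~\ref{lem:near} and the failure of \eqref{eq:stable}, each step lowers $\E\rk(J^0\cap Y_i)$ by at least $1-\eta-\delta\ge1-2\eta$. If there are $u$ steps, then at the end
\[
\rk J^0-\delta|J|\le\E\rk(J^0\cap Y_i)\le\rk J-(1-2\eta)u .
\]
Now use $f_{ik}=a_{ik}-\rk J^0$ and $a_{ik}(H_i)\le a_{ik}-\rk J$.
\end{proof}

We next specify the sets $H_i$. Let the summands arrive at independent exponential times, with rates $p_i$. Fix $s\in[0,1]$. The summands that arrive by time $s$ are \emph{heavy} and form a set $H$. The others are \emph{light}. We list the heavy summands in order of arrival, followed by the light ones in their original order. Let $H_i$ be the set of heavy summands that precede $i$.

The events $j\in H$ are independent and have probability at most $p_j$. Put $\nu_i=\sum_k\nu_{ik}$. By Lemma~\ref{lem:span}(2), and Lemma~\ref{lem:pin}(3) with $U=\{i\}$, the expectation of $\nu_i$ is at most $L^4n$, even given the arrival time of $i$. Thus
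\begin{equation}\label{eq:sparse}
\E|H|\le\frac{LD}m,\qquad\E\,\nu_i\le L^4n,\qquad\E\sum_{i\in H}\nu_i\le L^5D .
\end{equation}

For $j\in H$, let $V_{jkl}$ be the sum of the spaces $F_{ik}$ over all $i$ such that $j$ is redundant for $(i,k)$ with direction $l$. Let $e_{jkl}$ be the codimension of $A_{jk}\cap V_{jkl}^\perp$ in $A_{jk}$. The next lemma is the main step. It says that a redundant orthogonality between two vectors nearly extends to their spaces.

\begin{Lemma}\label{lem:core}
We have $\E\sum_{j\in H}\sum_{k,l}e_{jkl}=o(dD)$.
\end{Lemma}

\begin{proof}
Run $q$ independent tests, independently of the arrival times. Let $\chi(j)\subseteq[q]$ be the set of tests that mark $j$. For $c\subseteq[q]$, put $U_c=\{j\in H\mid\chi(j)=c\}$, and consider
\[
\Sigma=\sum_{j\in H}\ \sum_{c\ne\chi(j)}\ \sum_k\big(a_{jk}-a_{jk}(U_c)\big).
\]
Given the tests, the event $j\in H$ is independent of $U_c$ when $c\ne\chi(j)$. So Lemma~\ref{lem:pin}(3) gives $\E\Sigma\le L^4n\,\E|H|\le L^5D$.

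For a lower bound, fix the arrival times, a summand $j\in H$, factors $k,l$, and $\tau\in[q]$. Condition on the event that test $\tau$ uses factor $l$ and marks $j$, which has probability $\beta^L/d$. Put $U=U_{\chi(j)\setminus\{\tau\}}$. We claim that, if $j$ is redundant for $(i,k)$ with direction $l$, then
\begin{equation}\label{eq:claim}
\Pr\big(A_{jk}(U)\perp F_{ik}\big)\ge\eta/2 .
\end{equation}

Write $z=x_j^{(l)}$. Realize the conditioned vectors of test $\tau$ as $g_b+(\xi_b-\langle g_b,z\rangle)z$ for $b\in[L]$. Here the $g_b$ are standard Gaussian vectors and the $\xi_b$ are standard Gaussian scalars conditioned on $|\xi_b|\le\delta/4$, all independent. Form $Y_i$ from these $g_b$ and the other $q-1$ tests.

With probability $1-o(1)$, we have $|\xi_b-\langle g_b,z\rangle|\le1/(2\delta)$ for all $b$. In that case, any $j'$ with $\cos\theta_{jj'}^l\le\delta$ that is marked by test $\tau$ violates \eqref{eq:guard}, and so lies outside $Y_i$. Since $j$ is not crowded, at most $d^8$ elements $j'\in J$ have $\cos\theta_{jj'}^l>\delta$. If such a $j'$ is not a twin of $j$, then $x_{j'}^{(l)}$ has a component of length more than $\delta$ orthogonal to $z$, so it is marked with probability at most $5^{-L}$. Hence, with probability $1-o(1)$, test $\tau$ marks no element of
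\[
B=(J^0\cap Y_i)\setminus\mathrm{tw}(j).
\]
If the event in \eqref{eq:stable} also occurs, then all elements of $B$ agree with $j$ in the other tests, so $B\subseteq U$. By Lemma~\ref{lem:span}(1), the space $A_{jk}(U)$ is then orthogonal to $A_{ik}\cap B^{\perp_k}\supseteq F_{ik}$. This proves \eqref{eq:claim}.

Choose $e_{jkl}$ vectors, each in one of these spaces $F_{ik}$, that are linearly independent as functionals on $A_{jk}$. At most $a_{jk}-a_{jk}(U)$ of them vanish on $A_{jk}(U)$. By \eqref{eq:claim}, the conditional expectation of $a_{jk}-a_{jk}(U)$ is at least $\eta e_{jkl}/2$. Distinct $\tau\in\chi(j)$ give distinct sets $\chi(j)\setminus\{\tau\}$, so
\[
L^5D\ge\E\Sigma\ge\frac{q\beta^L}d\cdot\frac\eta2\,\E\sum e_{jkl}\ge\frac\eta{2\delta d}\,\E\sum e_{jkl}.
\]
The lemma follows because $\delta L^5\to0$.
\end{proof}

\subsection{A packing bound}

We need an approximate form of the fact that a triangular system of vectors is linearly independent. The proof is the elliptical potential argument; see \cite{APS}.

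\begin{Lemma}\label{lem:triangular}
Let $u_1,\dots,u_R,v_1,\dots,v_R\in\R^{N'}$ satisfy, for all $a$,
\[
\|u_a\|=1,\qquad\|v_a\|^2\le L,\qquad\langle u_a,v_a\rangle^2\ge1/L,\qquad\sum_{b<a}\langle u_a,v_b\rangle^2\le\delta .
\]
Then $R\le(1+o(1))N'$.
\end{Lemma}

\begin{proof}
By truncating the list, it suffices to treat $R\le2N'$. Put $T_a=\delta I+\sum_{b\le a}v_bv_b^\top$. By Cauchy--Schwarz,
\[
\frac{\det T_a}{\det T_{a-1}}=1+v_a^\top T_{a-1}^{-1}v_a\ge1+\frac{\langle u_a,v_a\rangle^2}{u_a^\top T_{a-1}u_a}\ge1+\frac1{2\delta L}.
\]
The mean eigenvalue of $T_R/\delta$ is at most $1+2L/\delta$. Hence $(1+1/(2\delta L))^R\le(1+2L/\delta)^{N'}$. The claim follows from $\log L=o(\log(1/\delta))$.
\end{proof}

Let $P_i$ be the set of all summands that precede $i$, and put
\[
Q_{ik}=A_{ik}(P_i),\qquad b_i'=1+h(S\cup P_i\cup\{i\})-h(S\cup P_i).
\]
Then $Q_{ik}\subseteq F_{ik}$ for $k\in\Lambda_i$, and
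\begin{equation}\label{eq:chain}
D=h(S)+\sum_ib_i',\qquad b_i'\le1+\sum_k(\dim Q_{ik}-1).
\end{equation}
If $i$ is light, then $P_i\supseteq[i-1]$, so $b_i'\le b_i$ by submodularity.

We organize the parameters into \emph{blocks}. A heavy summand $i$ gives one block for each $k\in\Lambda_i$, of size $f_{ik}$ and with pivots $\Pi_{ik}$. A light summand $i$ gives a single block, of size $b_i'$. Its pivots are the elements of the sets $\Pi_{ik}$, together with each earlier light $j$ such that, for some $k$ and $l$,
\[
K_{ij}=\{k,l\},\qquad l\notin\Lambda_i,\qquad Q_{ik}\not\perp Q_{jk}.
\]
Such a light pivot is given direction $l$. For a block $\sB$, let $f(\sB)$ be its size and $\rho_l(\sB)$ its number of pivots of direction $l$.

\begin{Proposition}\label{prop:pack}
For all $s\in[0,1]$ and all integers $1\le t\le13\lceil n/d\rceil$,
\[
\E\,\frac1d\sum_{l=1}^d\ \sum_{\sB:\,\rho_l(\sB)<t}f(\sB)\le\Big(t+\frac{\eta n}d\Big)N+o(D).
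\]
\end{Proposition}

\begin{proof}
The expected total size of the blocks is at most $D+nL\,\E|H|=O(L^2D)$. So, at a cost of $o(D)$, we may ignore the blocks of $i$ for the at most $L$ factors $l\in\Lambda_i$. Fix $l$ and consider the remaining blocks with $\rho_l<t$.

\emph{The vectors.} A \emph{probe} of $i$ is the tensor $\bigotimes_{k\ne l}x_i^{(k)}\in\R^N$, or the result of \emph{modifying} it in one factor $k$, by replacing $x_i^{(k)}$ with a unit vector orthogonal to it. For a heavy block $(i,k)$, we take the modifications given by an orthonormal basis of
\[
F_{ik}\cap(x_i^{(k)})^\perp\cap V_{ikl}^\perp .
\]
There are at least $f_{ik}-e_{ikl}$ of them. By Lemma~\ref{lem:core}, the expected loss, averaged over $l$, is $o(D)$. For a light block $i$, we take $b_i'$ probes from among the unmodified one and those given by orthonormal bases of the spaces $Q_{ik}\cap(x_i^{(k)})^\perp$. This is possible by \eqref{eq:chain}. The chosen probes of any one summand are orthonormal.

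Put $t'=t+\lfloor\eta n/d\rfloor$, so that $t'\ge\eta n/d$. Let $G$ be a $t'\times n$ matrix with independent centered Gaussian entries of variance $1/t'$. For a block of $i$, let $X$ be the span of the vectors $x_j^{(l)}$ over its pivots $j$ of direction $l$. Then $X\perp x_i^{(l)}$ and $\dim X<t$. Let $\zeta$ be the normalized projection of $Gx_i^{(l)}$ onto $(GX)^\perp$. To each probe $y$ of the block we attach
\[
u_y=y\otimes\zeta,\qquad v_y=y\otimes Gx_i^{(l)}\qquad\text{in }\R^{t'N}.
\]
We order the probes according to their summands, and show that nearly all of them satisfy the hypotheses of Lemma~\ref{lem:triangular}.

First, $\E\|v_y\|^2=1$. Also, $t'\langle u_y,v_y\rangle^2$ is a chi-squared variable with at least $t'-t+1\ge\eta t'/28$ degrees of freedom. So $\|v_y\|^2\le L$ and $\langle u_y,v_y\rangle^2\ge1/L$ with probability $1-o(1)$.

For a probe $y$ of $i$ and a probe $y'$ of an earlier summand $j$, we have
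\[
\langle u_y,v_{y'}\rangle^2=\langle y,y'\rangle^2\,\langle\zeta,Gx_j^{(l)}\rangle^2 .
\]
The mean of the last factor over $G$ is at most one. If $l\in K_{ij}$, it equals
\begin{equation}\label{eq:gauss}
\operatorname{dist}(x_j^{(l)},X)^2/t',
\end{equation}
because $\zeta\perp GX$ and $\zeta$ depends only on the restriction of $G$ to $X+\R x_i^{(l)}$. We claim that
\begin{equation}\label{eq:error}
\E\sum_l\sum_{y'\text{ before }y}\langle u_y,v_{y'}\rangle^2=O(L^5\delta^2dD).
\end{equation}
If $\langle y,y'\rangle\ne0$, then each factor $k\in K_{ij}\setminus\{l\}$ is modified in $y$ or $y'$, and $i,j$ are linked in it. There are two cases.

\emph{Case 1: $i$ is light, or $y$ and $y'$ are modified in the same factor.} If $i$ is light, then $Q_{ik}\perp x_j^{(k)}$ for all $k\in K_{ij}$, so each factor in $K_{ij}\setminus\{l\}$ is modified in $y'$. In both situations, therefore, $K_{ij}=\{k,l\}$ and $y'$ is modified in factor $k$. In particular $i,j,k$ determine $l$, and \eqref{eq:gauss} applies.

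If $j$ is light, it is a pivot, and \eqref{eq:gauss} vanishes. So let $j$ be heavy. It is not redundant for $(i,k)$, since the $k$-th factor of $y$ lies in $F_{ik}$ and that of $y'$ lies in $V_{jkl}^\perp$. Three possibilities remain.
\begin{itemize}
\item The summand $j$ is not near $i$. By \eqref{eq:far} and Bessel's inequality, $\sum_{y'}\langle y,y'\rangle^2\le\delta^2$.
\item It is a twin of a pivot in $\Pi_{ik}$, of direction $l_0$. If $l_0=l$, then \eqref{eq:gauss} is at most $\delta^2/t'$. Otherwise the factor $l_0$ is present and unmodified in both probes, and $\cos\theta_{ij}^{l_0}\le\delta$. So again $\sum_{y'}\langle y,y'\rangle^2\le\delta^2$.
\item It is crowded and faint. Then $\sum_{y'}\langle y,y'\rangle^2\le\delta^2$, unless $y$ is modified in a factor other than $k$. Those probes $y$ together have $\sum_{y,y'}\langle y,y'\rangle^2\le L$. Here $n>d^2$, so $N\le\delta^2D$ by \eqref{eq:Dlarge}.
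\end{itemize}
By \eqref{eq:sparse}, the probes singled out in the last item contribute at most $L^5nN/t'\le L^5\delta^2nD/t'$ in expectation. The rest of Case 1 contributes at most
\[
\frac{\delta^2}{t'}\,\E\Big(n\sum_{i\in H}\nu_i+\sum_{i\notin H}b_i\nu_i\Big)\le\frac{2L^5\delta^2nD}{t'} .
\]
Both amounts are $O(L^5\delta^2dD)$.

\emph{Case 2: $i$ is heavy, and $y,y'$ are modified in distinct factors $k,k'$.} Then $j$ is heavy as well. For fixed $k,k',l$, Bessel's inequality gives
\begin{equation}\label{eq:cross}
\sum_{y,y'}\langle y,y'\rangle^2\le\prod_{l'\ne k,k',l}\cos^2\theta_{ij}^{l'}\le1 .
\end{equation}
Since $K_{ij}\subseteq\{k,k',l\}$, the terms with $l\in K_{ij}$ contribute at most $3L^2$ for each pair $i,j$. If $l\notin K_{ij}$, then $K_{ij}=\{k,k'\}\subseteq\Lambda_i$ and $x_j^{(k)}\not\perp F_{ik}$. So $j$ is not in the set $J^0$ of $(i,k)$. Either it is not near $i$, or it is a twin of a pivot of some direction $l_0\notin\Lambda_i$. In both situations the product in \eqref{eq:cross} is at most $\delta^2$ for all but at most one $l$. Thus a linked pair contributes at most $3L^2+2+2d\delta^2=O(d\delta^2)$. By \eqref{eq:sparse}, this completes the proof of \eqref{eq:error}.

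\emph{Conclusion.} By \eqref{eq:error}, the number of probes with $\sum_{y'\text{ before }y}\langle u_y,v_{y'}\rangle^2>\delta$ has expectation $O(L^5\delta D)=o(D)$, averaged over $l$. Discard them, along with the probes that fail one of the other two inequalities in Lemma~\ref{lem:triangular}. The latter form an expected fraction $o(1)$ of all probes. By that lemma, at most $(1+o(1))t'N$ probes remain for each $l$. The result follows since $t'N=O(D)$ by \eqref{eq:Dlarge}.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower} and \eqref{eq:count}, it suffices to bound $D$ from above.

We first choose $s$ so that light blocks have few pivots. Put $f_i=\sum_kf_{ik}$, and take $s=1$ for the moment. By Lemma~\ref{lem:cost}, a heavy block with $\delta\nu_{ik}\le n$ has at most $6n$ pivots. It therefore has $\rho_l<13\lceil n/d\rceil$ for at least half of the factors $l$. Any other heavy block has size at most $n<\delta\nu_{ik}$. So Proposition~\ref{prop:pack} and \eqref{eq:sparse} give $\E\sum_{i\in H}f_i=O(D)$.

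The number $f_i$ depends only on $i$ and the set $H_i$, and $i$ arrives at rate $p_i$. Writing $\E_s$ for the expectation with parameter $s$, we obtain
\[
\int_0^1\E_s\sum_{i\notin H}p_if_i\,ds=\E_1\sum_{i\in H}f_i=O(D).
\]
Hence we can fix $s$ such that $\E\sum_{i\notin H}b_if_i=O(mD/L)$.

Let $i$ be light. If $j$ is a light pivot of $i$ with $Q_{ik}\not\perp Q_{jk}$, then $A_{ik}(P_j)\not\perp A_{jk}(P_j)$. By Lemma~\ref{lem:span}(2), $a_{ik}(P_j\cup\{j\})<a_{ik}(P_j)$. So $i$ has at most $\sum_ka_{ik}(H)$ light pivots. By Lemma~\ref{lem:cost}, its block has at most $2f_i+4\delta\nu_i$ pivots in all. Our choice of $s$ and \eqref{eq:sparse} now give
\begin{equation}\label{eq:light}
\E\sum_{\sB\text{ light}}f(\sB)\sum_l\rho_l(\sB)=o(mD).
\end{equation}

Put $\alpha=n/((1-2\eta)d)$ and $\psi(\rho)=(1-\rho/\alpha)_+$. For a heavy block $\sB=(i,k)$, Lemma~\ref{lem:cost} and $f_{ik}\le n$ give
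\[
\dim Q_{ik}-1\le f_{ik}\Big(1-\frac{|\Pi_{ik}|}{\alpha d}\Big)+2\delta\nu_{ik}
\le\frac{f(\sB)}d\sum_l\psi(\rho_l(\sB))+2\delta\nu_{ik}.
\]
For integers $\rho\ge0$ we have $1-\psi(\rho)\le2\rho d/m$. So the block $\sB$ of a light summand $i$ satisfies
\[
b_i'\le\frac{f(\sB)}d\sum_l\psi(\rho_l(\sB))+\frac{2f(\sB)}m\sum_l\rho_l(\sB).
\]
We insert these bounds in \eqref{eq:chain}. By Lemma~\ref{lem:pin}, \eqref{eq:sparse}, and \eqref{eq:light},
\[
D\le\E\,\frac1d\sum_l\sum_{\sB}f(\sB)\,\psi(\rho_l(\sB))+o(D).
\]

For integers $\rho\ge0$, write $\psi(\rho)=\sum_{t>\rho}\gamma_t$, where $\gamma_t=\psi(t-1)-\psi(t)\ge0$. These coefficients vanish for $t>2\lceil n/d\rceil$, and they satisfy $\sum_t\gamma_t=1$ and $\sum_tt\gamma_t=\varphi(\alpha)$. Averaging Proposition~\ref{prop:pack} with weights $\gamma_t$ yields
\[
D\le\Big(\varphi(\alpha)+\frac{\eta n}d\Big)N+o(D).
\]
The piecewise formula for $\varphi$ shows that it is nondecreasing and $1$-Lipschitz. Thus $\varphi(\alpha)\le\varphi(n/(d-1))+4\eta n/d$. Since $Nn/d\le2M(n,d)$, we conclude that
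\[
D\le(1+10\eta+o(1))\,M(n,d),
\]
uniformly in $n$. As $\eta$ is arbitrary, this proves the theorem for large $d$. The finitely many remaining $d$ are covered by $\dim W\le n^d\le2d\,M(n,d)$.
\end{proof}

\subsection*{Open questions}
We have determined $\dim W$ exactly only for $n=2$, and for bounded $d$ Theorem~\ref{thm:main} gives only its order of magnitude. An exact formula for $n\ge3$ will need further constructions, since the $40$-dimensional family of \cite[Example 3.3]{RHST} exceeds both \eqref{eq:old} and $M(4,3)$. A first step would be to find the order of $\dim W-n^{d-1}$ for fixed $n\ge3$ as $d\to\infty$. It would also be interesting to extend Theorem~\ref{thm:main} to factors of unequal dimensions.

\end{document}
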